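\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{void}[theorem]{}

\def\Z{\mathbb{Z}}
\def\ws{\widetilde{S}}
\def\wa{\widetilde{A}}
\def\I{\mathcal{I}}
\def\X{\mathcal{X}}
\def\T{\mathcal{T}}
\def\la{\lambda}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\bi{\mathbf{i}}
\def\sE{\mathsf{e}}
\def\sF{\mathsf{f}}

\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty
\def\@oddfoot{\reset@font\hfil\thepage\hfil}\let\@evenfoot\@oddfoot}
\makeatother

\begin{document}

\begin{frontmatter}

\title{Irreducible reductions of spin characters of double covers of symmetric and alternating groups}
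\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fayers and Morotti classified, apart from one family, the spin characters of the double covers of symmetric and alternating groups which remain irreducible modulo $3$. For every prime $p\geq5$ we determine all self-associate spin characters of these groups which remain irreducible modulo $p$, in blocks of arbitrary defect. The same criterion decides the question for the other spin characters, unless the labelling partition has exactly one part divisible by $p$. The answer combines Carter's hook length condition with a condition on pairs of parts of sum $p$. We also settle the family left open for $p=3$, which completes the classification in that characteristic.
\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}\label{s1}

Let $\ws_n$ be either of the double covers of the symmetric group $S_n$, where $n\geq2$, and let $\wa_n$ be the preimage of $A_n$ in $\ws_n$. This paper is about the following problem.

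\begin{problem}\label{prob}
Given a prime $p$, which irreducible spin characters of $\ws_n$ and $\wa_n$ remain irreducible modulo $p$?
\end{problem}

For $S_n$ the corresponding problem was solved by James and Mathas \cite{JM97,JM99}, Lyle \cite{Lyle} and Fayers \cite{F04,F05}. For $\ws_n$ and $p=2$ it was solved by Fayers \cite{F18}. Fayers and Morotti \cite{FM} solved Problem \ref{prob} for $p=3$, except for one family of characters related to RoCK blocks, and in \cite{FM2} they found the characters which remain irreducible modulo every prime. For $p\geq5$ the answer is known for special families, such as the basic and second basic spin characters \cite{Wales} and the characters in RoCK blocks of abelian defect \cite{FKM}. We know of no earlier general classification.

RoCK spin blocks are by now well understood. Kleshchev and Livesey \cite{KL22,KL25} proved that those of abelian defect are Morita equivalent to local blocks, and Du and Huang \cite{DH} showed that these equivalences exist over $\Z_p$. Kleshchev \cite{K24} gave a local description in arbitrary defect, over an algebraically closed field. Every spin block is derived equivalent to a RoCK block \cite{BK,ELV}. However, a derived equivalence need not send simple modules to simple modules, so it does not carry an answer to Problem \ref{prob} from RoCK blocks to other blocks. We use the RoCK theory for one family of characters and treat all the others by branching arguments.

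From now on $p$ is odd. For a partition $\la$, let $h(\la)$ be the number of its nonzero parts and $h_p(\la)$ the number of those divisible by $p$. Each strict partition $\la$ of $n$ labels one self-associate irreducible spin character $\langle\la\rangle$. It is a character of $\ws_n$ if $n-h(\la)$ is even, and of $\wa_n$ otherwise. The partition $\la$ also labels a pair $\langle\la\rangle^\pm$ of associate characters of the other group. (For $\wa_n$, ``associate'' means conjugate under $\ws_n$.) Every irreducible spin character of either group arises in this way.

\begin{definition}\label{defi:admissible}
A strict partition $\la$ with $h_p(\la)=0$ is {\it admissible} if the following hold.
\begin{enumerate}
\item[(C1)] If $a<b$ are parts of $\la$ and $p$ divides $a+b$, then $a+b=p$, and for each $j$ with $a<j<b$ at least one of $j$ and $p-j$ is a part.
\item[(C2)] If $a$ is a part, $0<g<a$, $g\equiv a\pmod p$ and $g$ is not a part, then every part larger than $g$ is congruent to $a$ modulo $p$.
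\end{enumerate}
For a part $a$, count the integers $g$ as in (C2). The nonzero counts, in decreasing order, form a partition $\al(\la)$.
\end{definition}

A partition is {\it $p$-Carter} if, in each of its columns, all hook lengths have the same $p$-adic valuation. Our main result is the following.

\begin{theorem}[Theorem \ref{theo:proof of main}]\label{theo:main}
Let $p\geq5$ and let $\la$ be a strict partition of $n$.
\begin{enumerate}[{\rm (i)}]
\item The character $\langle\la\rangle$ remains irreducible modulo $p$ if and only if $\la$ is admissible and $\al(\la)$ is $p$-Carter.
\item If $h_p(\la)\neq1$, the same criterion holds for $\langle\la\rangle^\pm$.
\end{enumerate}
\end{theorem}

For example, let $p=5$. Then $\langle24,9,3,2\rangle$ remains irreducible, since its label is admissible with $\al=(3,1)$. The characters $\langle29,9,3,2\rangle$, $\langle4,1\rangle$ and $\langle6,3,2\rangle$ do not. The first has $\al=(4,1)$, the second violates (C1), and the third violates (C2).

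For admissible partitions we do not need to exclude $p=3$:

\begin{theorem}[Theorem \ref{theo:admissible}]\label{theo:intro admissible}
Let $p$ be odd and let $\la$ be admissible. Each of $\langle\la\rangle$ and $\langle\la\rangle^\pm$ remains irreducible modulo $p$ if and only if $\al(\la)$ is $p$-Carter.
\end{theorem}

The partitions left open in \cite{FM} are the $\la=\nu+3\al$ with $\nu$ a $\bar3$-core and $h(\al)\leq h(\nu)$. They are admissible, with $\al(\la)=\al$. Hence we obtain:

\begin{corollary}\label{cor:three}
The characters labelled by such a partition $\nu+3\al$ remain irreducible modulo $3$ if and only if $\al$ is $3$-Carter. Together with \cite{FM}, this solves Problem \ref{prob} for $p=3$.
\end{corollary}

Theorem \ref{theo:main} does not solve all of Problem \ref{prob} for $p\geq5$. It leaves open the characters $\langle\la\rangle^\pm$ with $h_p(\la)=1$.

Several of our tools come from earlier work. The plan of adding or removing all nodes of one residue until a RoCK block is reached is that of \cite{F05}, and its spin version is in \cite{FM}. Lemma \ref{lemma:ladder} is a form of the ladder argument of \cite{FL,FM}. Lemma \ref{lemma:tableaux} is a small case of the kind of computation made in \cite{FKM}. Proposition \ref{prop:RoCK}, which is essentially all that Corollary \ref{cor:three} needs, is a short deduction from Kleshchev's theorem \cite{K24}. The main new arguments are the proof that admissibility is necessary, and the proof of irreducibility when $\la$ has two parts of sum $p$. Such partitions cannot be moved into a RoCK block without lowering their weight.

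Section \ref{s2} collects the branching rules and the regularisation theorem. In Section \ref{s3} we derive combinatorial constraints on a character which remains irreducible. Section \ref{s4} gives a normal form for admissible partitions. We prove Theorem \ref{theo:intro admissible} in Section \ref{s5} and Theorem \ref{theo:main} in Section \ref{s6}.

\section{Preliminaries}\label{s2}

\begin{void}
\textbf{Partitions.} Put $\ell=(p-1)/2$. A partition $\xi$ is {\it $p$-strict} if all its repeated parts are divisible by $p$. It is {\it restricted} if, in addition, $\xi_r-\xi_{r+1}\leq p$ for all $r$, with strict inequality when $p\mid\xi_r$. The {\it residue} of the node $(r,c)$ is the $i\in\{0,\dots,\ell\}$ such that $c\equiv i+1$ or $c\equiv-i\pmod p$. We then call $(r,c)$ an {\it $i$-node}.

Removing a $p$-bar from a $p$-strict partition means subtracting $p$ from a part, or deleting two parts of sum $p$, so that the reordered result is $p$-strict. Removing as many $p$-bars as possible gives the {\it $\bar p$-core}, and their number is the {\it weight}. Two $p$-strict partitions have the same multiset of residues if and only if they have the same core and weight. These data label the spin superblocks; see \cite[Chapter 22]{Kbook}.

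A node $A$ of a $p$-strict partition $\xi$ is {\it $i$-removable} in either of two cases. In the first, $A$ is an $i$-node and $\xi\setminus\{A\}$ is $p$-strict. In the second, $A$ and its right neighbour $B$ are $i$-nodes and both $\xi\setminus\{B\}$ and $\xi\setminus\{A,B\}$ are $p$-strict. The {\it $i$-addable} nodes are defined dually. Going along the rim from bottom left to top right, write $-$ for each $i$-removable node and $+$ for each $i$-addable node, and repeatedly erase adjacent pairs $+-$. The nodes whose sign $-$ survives are {\it $i$-normal}, and their number is $\eps_i(\xi)$.
\end{void}

\begin{void}
\textbf{Supermodules.} Let $\T_n$ be the twisted group superalgebra of $S_n$ over an algebraically closed field. In characteristic $0$ its simple supermodules $S(\la)$ are labelled by the strict partitions of $n$. In characteristic $p$ its simple supermodules $D(\xi)$ are labelled by the restricted partitions of $n$ \cite[Theorem 22.3.1]{Kbook}. For a simple supermodule $V$, put $a(V)=0$ if $V$ has type $\mathtt M$ and $a(V)=1$ if it has type $\mathtt Q$. We work in the Grothendieck groups in characteristic $p$, with real coefficients and ignoring parity shifts, and set
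$$s_\la=2^{-a(S(\la))/2}\,[\,\overline{S(\la)}\,],\qquad \varphi_\xi=2^{-a(D(\xi))/2}\,[D(\xi)],$$
where the bar denotes reduction modulo $p$. Each $s_\la$ is a non-negative combination of the $\varphi_\xi$. Those which occur are its {\it constituents}. We call $\la$ {\it homogeneous} if $s_\la$ has only one constituent.

Let $\sE_i$ and $\sF_i$ be the operators of $i$-restriction and $i$-induction. They preserve non-negative combinations of the $\varphi_\xi$. So if a product of these operators kills $s_\la$, it kills every constituent of $s_\la$.
\end{void}

In this normalisation the branching rules read as follows. Put $\kappa_0=1$ and $\kappa_i=\sqrt2$ for $i\neq0$.

\begin{theorem}[{\cite[Chapter 10]{HH}, \cite[Theorems 22.3.4 and 22.3.5]{Kbook}}]\label{theo:branching}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item We have $\sE_is_\la=\sum_\mu b_{\la\mu}s_\mu$ and $\sF_is_\mu=\sum_\la b_{\la\mu}s_\la$, summed over strict partitions $\mu\subset\la$ differing by one $i$-node. Here $b_{\la\mu}=\sqrt2$ if $h(\la)=h(\mu)$, and $b_{\la\mu}=1$ otherwise.
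\item Let $\xi$ be restricted and $r=\eps_i(\xi)$. Removing the $i$-normal nodes of $\xi$ gives a restricted partition $\xi^-$, and
$$\sE_i^r\varphi_\xi=r!\,\kappa_i^r\,\varphi_{\xi^-},\qquad \sE_i^{r+1}\varphi_\xi=0.$$
For fixed $i$, the pair $(r,\xi^-)$ determines $\xi$.
\item The last nonzero vector in the sequence $\varphi_\xi,\sF_i\varphi_\xi,\sF_i^2\varphi_\xi,\dots$ is a multiple of a single $\varphi_\eta$.
\end{enumerate}
\end{theorem}

The node $(r,c)$ lies in the {\it ladder} numbered
$$L(r,c)=\lfloor(p-1)c/p\rfloor+(p-1)r,$$
a weakly increasing function of $c+pr$. Moving the nodes of a strict partition $\la$ to the leftmost positions of their ladders gives a restricted partition $\la^R$.

\begin{theorem}[{\cite[Theorem 1.2]{BK06}}]\label{theo:regularisation}
The coefficient of $\varphi_{\la^R}$ in $s_\la$ is $2^{h_p(\la)/2}$. Every constituent $\varphi_\xi$ of $s_\la$ satisfies $\xi\trianglelefteq\la^R$ in the dominance order.
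\end{theorem}

Let $\I$ be the set of homogeneous strict partitions $\la$ with $h_p(\la)=0$. Equivalently, $\la\in\I$ if and only if $s_\la=\varphi_{\la^R}$.

\begin{lemma}\label{lemma:characters}
The character $\langle\la\rangle$ remains irreducible modulo $p$ if and only if $\la\in\I$. The characters $\langle\la\rangle^\pm$ remain irreducible if and only if $\la$ is homogeneous and $h_p(\la)\leq1$.
\end{lemma}

\begin{proof}
A simple supermodule $V$ gives simple $\ws_n$-modules of dimension $2^{-a(V)}\dim V$ and simple $\wa_n$-modules of dimension $\frac12\dim V$. Two simple modules come from the same $V$ exactly when they are equal or associate. So homogeneity is necessary in both statements.

Suppose that $\la$ is homogeneous, and put $u=a(S(\la))$, $v=a(D(\la^R))$ and $h=h_p(\la)$. The multiplicity of $D(\la^R)$ in $\overline{S(\la)}$ is $2^{(h+u-v)/2}$, so $h+u-v$ is even. The ratio of the ordinary degree to the modular degree is $2^{(h-u+v)/2}$ for $\ws_n$ and $2^{(h+u-v)/2}$ for $\wa_n$. The character $\langle\la\rangle$ belongs to $\ws_n$ if $u=0$ and to $\wa_n$ if $u=1$. Its ratio is therefore $1$ exactly when $h=0$. For the other group the ratio is $1$ exactly when $h\leq1$.
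\end{proof}

\section{On maximal restriction and induction}\label{s3}

For a strict partition $\la$, let $\la^{-i}$ (resp.\ $\la^{+i}$) be obtained by removing (resp.\ adding) $i$-nodes for as long as possible, passing only through strict partitions. The result does not depend on the order of the steps. Indeed, for $i\neq0$ the possible steps are independent of each other. For $i=0$ they move parts within the triples $\{pm-1,pm,pm+1\}$, $m\geq1$, or they delete or create a part $1$.

\begin{lemma}\label{lemma:closure}
Let $\la\in\I$ and $0\leq i\leq\ell$.
\begin{enumerate}[{\rm (i)}]
\item There is no $m\geq1$ such that $pm-1$ and $pm+1$ are both parts of $\la$.
\item $\la^{-i}$ and $\la^{+i}$ lie in $\I$.
\item If a strict partition $\mu$ is obtained from $\la$ by removing one $i$-node and adding another, then $\varphi_{\la^R}$ is a constituent of $s_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
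Put $\xi=\la^R$ and $r=|\la|-|\la^{-i}|$. By Theorem \ref{theo:branching} (i), $\sE_i^rs_\la$ is a positive multiple of $s_{\la^{-i}}$ and $\sE_i^{r+1}s_\la=0$. Hence $r=\eps_i(\xi)$, and $s_{\la^{-i}}$ is a multiple of $\varphi_{\xi^-}$. In the same way $\la^{+i}$ is homogeneous.

Take $i=0$. Let $u$ be the number of $m$ as in (i), and let $v$ be the number of $m\geq1$ such that $pm+1$ is a part and $pm-1$ is not. Put $\delta=1$ if $1$ is a part and $\delta=0$ otherwise. Then $r=u+2v+\delta$, and the $r$ nodes can be removed in $r!/2^v$ orders. So
$$r!\,\varphi_{\xi^-}=\sE_0^rs_\la=\frac{r!}{2^v}\,2^{(r-\delta)/2}s_{\la^{-0}}=r!\,2^{u/2}s_{\la^{-0}}.$$
Since $h_p(\la^{-0})=u$, Theorem \ref{theo:regularisation} gives $s_{\la^{-0}}=2^{u/2}\varphi_{\xi^-}$. Thus $u=0$, which is (i). It follows that $h_p(\la^{\pm i})=0$ for every $i$, and this proves (ii).

In (iii) we have $\mu^{-i}=\la^{-i}$. So $\sE_i^{r+1}s_\mu=0$, and $\sE_i^rs_\mu$ is a positive multiple of $\varphi_{\xi^-}$. Some constituent $\varphi_\eta$ of $s_\mu$ therefore has $\eps_i(\eta)=r$ and $\eta^-=\xi^-$. Then $\eta=\xi$.
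\end{proof}

\begin{void}\label{void:beads}
\textbf{Beads.} Let $\la$ be strict with $h_p(\la)=0$, and assume the conclusion of Lemma \ref{lemma:closure} (i). This covers the members of $\I$ and the admissible partitions. It is convenient to delete the multiples of $p$ from the number line. Put $e=p-1$, and replace each part $a$ by the {\it bead} $a-\lfloor a/p\rfloor$. A positive integer which is not a bead is a {\it gap}. Congruences between beads and gaps are always modulo $e$, and the congruence classes are called {\it runners}. The {\it windows} are the intervals $[me+1,(m+1)e]$, $m\geq0$.

Integers $x,x'$ are {\it mirror} to each other if $x+x'\equiv1$. For $1\leq j\leq\ell$ we call $\{j,e+1-j\}$ the {\it $j$th pair}. It is {\it full} if both its members are beads, and {\it empty} if neither is. The conditions of Definition \ref{defi:admissible} become:
\begin{enumerate}
\item[(C1)] Any two mirror beads form a full pair. If the $j$th pair is full and $j<j'\leq\ell$, then the $j'$th pair is not empty.
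\item[(C2)] If a bead $x$ lies above a gap $g\equiv x$, then all beads above $g$ are congruent to $x$.
\end{enumerate}

Let $M=M(\la)\subset\Z$ consist of the beads and of the integers $1-g$ with $g$ a gap. Thus $x\in M$ if and only if $1-x\notin M$. Let $c(x)$ be the distance from $x$ to $e\Z$. Then $c(x)=c(x')$ if and only if $x\equiv\pm x'$, and $c(x)\neq c(x+1)$.

A bead $x$ is {\it removable} if $x-1\notin M$, and its colour as a removable bead is $c(x-1)$. An element $y\geq0$ of $M$ is {\it addable} if $y+1\notin M$, and its colour as an addable element is $c(y)$. In particular, either $1$ is removable or $0$ is addable. One obtains $\la^{-i}$ by moving all removable beads of colour $i$ down one step, and $\la^{+i}$ by moving all addable elements of colour $i$ up one step. A bead moved to $0$ disappears, and moving $0$ up creates a bead.

We call $i$ a {\it wall} of $\la$ if there are both a removable bead and an addable element of colour $i$. Let $\sigma_i$ be the involution of $\Z$ which swaps $x$ and $x+1$ whenever $c(x)=i$. If $i$ is not a wall, then $\sigma_iM=M(\sigma_i\la)$ for a partition $\sigma_i\la\in\{\la^{-i},\la^{+i}\}$. In this case $\la\in\{(\sigma_i\la)^{-i},(\sigma_i\la)^{+i}\}$, so Lemma \ref{lemma:closure} gives
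\begin{equation}\label{eq:reflection}
\la\in\I\iff\sigma_i\la\in\I.
\end{equation}
\end{void}

\begin{lemma}\label{lemma:weight}
Let $w(\la)$ be the number of pairs of integers $y<x$ with $y\equiv x$, $y\notin M$ and $x\in M$. Then $w(\la^{\pm i})\leq w(\la)$, and the inequality is strict if $i$ is a wall.
\end{lemma}

\begin{proof}
For $c(x)=i$ put $Y=\{m\mid x+me\in M\}$ and $Z=\{m\mid x+1+me\in M\}$. Passing to $\la^{\pm i}$ replaces $Y$ and $Z$ by $Y\cap Z$ and $Y\cup Z$ in some order. Comparing two values of $m$ at a time, we see that this lowers the contribution of the two runners by $|Y\setminus Z|\,|Z\setminus Y|$. By the symmetry of $M$, this product is nonzero when $i$ is a wall.
\end{proof}

For $x\geq0$ put $t(x)=x+e\,|M\cap[x,\infty)|$. Then for $0\leq y<x$,
\begin{equation}\label{eq:t}
t(y)-t(x)=e\,|M\cap[y,x)|-(x-y).
\end{equation}

\begin{lemma}\label{lemma:ladder}
Let $\la\in\I$. If $x$ is removable and $y$ is addable of the same colour, then $t(x)>t(y)$.
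\end{lemma}

\begin{proof}
Let $A$ be the last node in the row of $x$. Let $B$ be the node just after the end of the row of $y$, with $B=(h(\la)+1,1)$ if $y=0$. Then $L(A)=t(x)-1$ and $L(B)=t(y)$. The nodes $A$ and $B$ have the same residue, and $\mu=(\la\setminus\{A\})\cup\{B\}$ is strict. By Lemma \ref{lemma:closure} (iii) and Theorem \ref{theo:regularisation}, $\la^R\trianglelefteq\mu^R$.

Suppose that $L(B)>L(A)$. Then $\mu^R$ is obtained from $\la^R$ by removing a node $(r,c)$ in the ladder of $A$ and adding a node $(r',c')$ in the ladder of $B$. Dominance forces $r'<r$. As $\mu^R$ is restricted,
$$c'+pr'=\mu^R_{r'}+pr'\leq\mu^R_r+pr=c-1+pr.$$
This gives $L(B)\leq L(A)$, a contradiction.
\end{proof}

\section{On admissible partitions}\label{s4}

Let $\la$ be admissible, and let $k(\la)$ be the number of its full pairs. By (C2), at most one runner has a bead above a gap. Such a runner exists if and only if $\al(\la)\neq\varnothing$, and we then call it the {\it top runner}. By (C1) it contains no member of a full pair.

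\begin{lemma}\label{lemma:reflection}
If $\la$ is admissible and $i$ is not a wall of $\la$, then $\la'=\sigma_i\la$ is admissible, $k(\la')=k(\la)$ and $\al(\la')=\al(\la)$.
\end{lemma}

\begin{proof}
Note that $i$ is not a wall of $\la'$. The map $\sigma_i$ permutes the runners, and it preserves the sum of two mirror integers.

Suppose that (C2) fails for $\la'$, with a gap $g$, a bead $x\equiv g$ above $g$, and a bead $z\not\equiv g$ above $g$. Applying $\sigma_i$ gives a failure of (C2) for $\la$, unless $\sigma_ig=z=g+1$ or $\sigma_ig=0$. In the first case $z$ is removable in $\la'$, so $x$ is not addable. Then $x$ and $x+1$ are beads of both partitions, while $g+1$ is a gap of $\la$. This contradicts (C2). In the second case $i=0$ and $0$ is addable in $\la'$, so $x$ is not removable. Then $x-1$ and $x$ are beads of both partitions, contradicting (C1).

Next let $x,x'$ be mirror beads of $\la'$. If $\sigma_ix=0$, then $i=0$ and $1$ is removable in $\la'$, so $x'$ is not addable. Then $x'$ and $x'+1$ are beads of $\la$, contradicting (C1). So $\sigma_ix$ and $\sigma_ix'$ are beads of $\la$, and $x+x'=e+1$. If $i=0$, the first pair is full in neither partition and the other pairs are unchanged. If $i=\ell$, full and empty pairs are unchanged. If $0<i<\ell$, the $i$th and $(i+1)$st pairs are interchanged. They cannot be one full and one empty, since $i$ would then be a wall. So (C1) holds for $\la'$ and $k(\la')=k(\la)$.

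Finally, $\sigma_i$ does not change the number of gaps below a bead on its runner. Hence $\al(\la')=\al(\la)$.
\end{proof}

\begin{lemma}\label{lemma:walls}
Let $\la$ be admissible, with $x$ removable and $y$ addable of the same colour. Then one of the following holds.
\begin{enumerate}
\item[{\rm (W1)}] $x$ lies on the top runner, and $y+1$ is the lowest gap on that runner.
\item[{\rm (W2)}] $x<y$, and $\{x,y\}$ is a full pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $x\equiv y+1$. If $y<x$, then $y+1$ is a gap below $x$, and (C2) gives (W1). If $y>x>1$, then the gap $x-1$ and the beads $x,y$ contradict (C2). If $y>x=1$, then $x$ and $y$ are mirror, and (C1) gives (W2).

Otherwise $x$ and $y$ are mirror beads, so they form a full pair. If $x>y$, then $\{y+1,x-1\}$ is an empty pair, which contradicts (C1).
\end{proof}

Let $\rho_N=(\ell+(N-1)p,\dots,\ell+p,\ell)$, a $\bar p$-core with $N$ parts. For $0\leq k<\ell$ and $N>h(\al)$, let $\la(k,\al,N)$ be the strict partition whose parts are those of $\rho_N+p\al$ together with
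$$\ell-k,\dots,\ell-1\quad\text{and}\quad\ell+2,\dots,\ell+k+1.$$

\begin{proposition}\label{prop:normal form}
Let $\la$ be admissible, with $k=k(\la)<\ell$ and $\al=\al(\la)$. For every sufficiently large $N$, we have $\la\in\I$ if and only if $\la(k,\al,N)\in\I$.
\end{proposition}

\begin{proof}
By \eqref{eq:reflection} and Lemma \ref{lemma:reflection}, it is enough to reach $\la(k,\al,N)$ by applying maps $\sigma_i$ with $i$ never a wall.

Consider a runner which contains a bead, is not the top runner, and contains no member of a full pair. Let $x_0$ be its highest bead. We claim that $c(x_0-1)$ is not a wall. Otherwise $x_0\equiv x$ or $x_0\equiv y+1$ or $x_0\equiv1-y$, for some $x,y$ as in Lemma \ref{lemma:walls}; here we may take one of $x_0\equiv x$ and $x_0\equiv2-x$ to hold. The choice of the runner excludes $x_0\equiv x$, so $x_0\equiv 2-x$. In case (W1), $x_0$ is then mirror to $y$. If $y\geq1$ it belongs to a full pair, and if $y=0$ it lies on the top runner; both are excluded. In case (W2), $x_0\equiv y+1$. If $y=e$ then $x_0\equiv x$. If $y<e$, then $y+1$ is a gap below $x_0$, which is also excluded. This proves the claim.

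Applying $\sigma_{c(x_0-1)}$ lowers $x_0$ by one and does not change the number of beads on any other runner. By repeating this we delete all beads outside the top runner and the full pairs.

If there is no top runner, the first pair is now empty, because $k<\ell$. In that case apply $\sigma_0$ to create the bead $1$, and from now on call its runner the top runner.

Let $g$ be the lowest gap on the top runner. The colour $c(g)$ is not a wall. Indeed, a wall of type (W1) has colour $c(g-1)$. A wall of type (W2) and colour $c(g)$ would have $g\equiv y$, which is impossible, or else $g=x-1$. In the latter case the top runner has no bead in the first window, so it has a bead above $g$, and $x$ contradicts (C2).

Applying $\sigma_{c(g)}$ raises the top runner by one step. We repeat this until the top runner is the class of $\ell$ and has $N$ beads. By (C1), the full pairs are then those numbered $\ell-k,\dots,\ell-1$.
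\end{proof}

\section{On RoCK blocks, and proof of Theorem \ref{theo:intro admissible}}\label{s5}

\begin{void}
\textbf{Gelfand--Graev words.} For a word $\bi=i_1\cdots i_n$ of residues, define a linear form $m_\bi$ by $\sE_{i_1}\cdots\sE_{i_n}v=m_\bi(v)s_\varnothing$. It is non-negative on every $\varphi_\xi$. A {\it $\la$-tableau} is a chain of strict partitions from $\varnothing$ to $\la$ which adds one node at a time. By Theorem \ref{theo:branching} (i),
\begin{equation}\label{eq:tableaux}
m_\bi(s_\la)=2^{(n-h(\la))/2}\cdot\#\{\la\text{-tableaux with residue sequence }\bi\}.
\end{equation}
For $0\leq j<\ell$ and $m\geq0$, put
$$G_j(m)=\ell^m(\ell-1)^{2m}\cdots(j+1)^{2m}\,j^m\cdots1^m\,0^{2m}\,1^m\cdots j^m.$$
For a concatenation $G$ of such words, let $G!$ be the product of the factorials of all the displayed exponents. For a composition $\mu$, write $G(\mu)=G_{\ell-1}(\mu_1)G_{\ell-1}(\mu_2)\cdots$. For an $\ell$-tuple $\boldsymbol\mu=(\mu^{(0)},\dots,\mu^{(\ell-1)})$ of compositions with $d$ parts each, write
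$$G(\boldsymbol\mu)=G_0(\mu_1^{(0)})\cdots G_{\ell-1}(\mu^{(\ell-1)}_1)\,G_0(\mu_2^{(0)})\cdots G_{\ell-1}(\mu^{(\ell-1)}_d).$$
For each $\bar p$-core $\rho$ we fix the residue sequence $\bi_\rho$ of one $\rho$-tableau.
\end{void}

A $\bar p$-core is {\it $d$-Rouquier} if it has at least $d$ parts congruent to $1$ modulo $p$ and, for $1\leq j<\ell$, at least $d-1$ more parts congruent to $j+1$ than to $j$. Let $L(\beta)$ be the simple $\mathrm{GL}_d$-module of highest weight $\beta$ in characteristic $p$.

\begin{theorem}[{Kleshchev \cite[Theorem C]{K24}; see also \cite{KIS}}]\label{theo:K}
Let $d>0$ and let $\rho$ be a $d$-Rouquier core. The classes $\varphi_\xi$ in the block with core $\rho$ and weight $d$ can be relabelled as $\varphi_{\boldsymbol\beta}$, with $\boldsymbol\beta$ running over the $\ell$-multipartitions of $d$, so that
$$m_{\bi_\rho G(\boldsymbol\mu)}(\varphi_{\boldsymbol\beta})=C_{\boldsymbol\beta}\cdot G(\boldsymbol\mu)!\cdot\prod_{j=0}^{\ell-1}\dim L(\beta^{(j)})_{\mu^{(j)}}$$
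for all $\boldsymbol\mu$ of total size $d$. Here $C_{\boldsymbol\beta}>0$ does not depend on $\boldsymbol\mu$.
\end{theorem}

We have stated the theorem in terms of characters. In \cite{K24}, the divided power idempotents of the words $G(\boldsymbol\mu)$ define a projective generator for the RoCK block of the cyclotomic quiver Hecke superalgebra. Its endomorphism algebra is a non-negatively graded generalised Schur superalgebra, in which these idempotents are the weight idempotents. The degree zero part is a direct sum of tensor products of $\ell$ classical Schur algebras. This gives the formula for word multiplicities. The passage to $\T_n$ is by the isomorphism of \cite{KKT} (see \cite{KL22}), which multiplies all word multiplicities of a simple supermodule by the same constant.

\begin{lemma}\label{lemma:tableaux}
Let $\rho$ be a $\bar p$-core whose $d+1$ largest parts are congruent to $\ell$ modulo $p$, and let $\gamma$ be a partition of $d$.
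\begin{enumerate}[{\rm (i)}]
\item For a composition $\mu$ of $d$, we have $m_{\bi_\rho G(\mu)}(s_{\rho+p\gamma})=C\cdot G(\mu)!\cdot K_{\gamma'\mu}$. Here $K_{\gamma'\mu}$ is a Kostka number, and $C>0$ does not depend on $\gamma$ or $\mu$.
\item If $\mu^{(j)}\neq0$ for some $j<\ell-1$, then $m_{\bi_\rho G(\boldsymbol\mu)}(s_{\rho+p\gamma})=0$.
\item Let $\la=\la(k,\al,N)$ with $k\geq1$, $d=|\al|+k$ and $N\geq d+2$. Then $m_{\bi_{\rho_N}G(\mu)}(s_\la)=0$ for every composition $\mu$ of $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We count tableaux, using \eqref{eq:tableaux}. After the letters of $\bi_\rho$ the shape is $\rho$, since a core is determined by its residues.

In (i) and (ii), all further nodes lie in the first $d$ rows. The residues still to be added to each of these rows read $\ell,\ell-1,\dots,1,0,0,1,\dots,\ell-1$, repeated periodically. Suppose that the current shape is $\rho+p\gamma_0$ and that the next factor is $G_j(m)$. The letters $\ell^m$ go into $m$ distinct rows, and only these rows can receive the remaining letters of the factor.

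If $j<\ell-1$ and $m>0$, there is no room for $(\ell-1)^{2m}$. This proves (ii). If $j=\ell-1$, each of the $m$ rows grows by $p$. The shapes stay strict exactly when these rows add a vertical strip to $\gamma_0$, and the nodes can then be added in $G_{\ell-1}(m)!/2^m$ orders. The number of ways to build $\gamma$ from vertical strips of sizes $\mu_1,\mu_2,\dots$ is $K_{\gamma'\mu}$. This proves (i).

In (iii), nodes can also be added in the rows $N,N+1,\dots$, but these rows have length at most $p-1$ in $\la$. We show that they are never used. Suppose that the current shape is $\rho_N+p\gamma_0$, with row $N$ of length $\ell$, and that the next factor is $G_{\ell-1}(m)$. The letters $\ell^m(\ell-1)^m\cdots1^m$ all go into the same $m$ rows.

If row $N$ is one of them, it now has length $p-1$. Then at most $2(m-1)+1$ nodes of residue $0$ can follow, which is too few. So row $N$ is not one of them.

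If one of the letters $0^{2m}$ starts row $N+1$, then one of the $m$ rows receives only one letter $0$, and it can take no further letter of the factor. Row $N+1$ must then receive a letter from each of $1^m,\dots,(\ell-1)^m$. It reaches length $\ell$, and the shape is not strict.

Hence the factor again leads to a shape $\rho_N+p\gamma_1$ with $N$ rows. As $\la$ has more than $N$ rows, it is never reached.
\end{proof}

\begin{proposition}\label{prop:RoCK}
If $\la$ is admissible and $k(\la)=0$, then $\la\in\I$ if and only if $\al(\la)$ is $p$-Carter.
\end{proposition}

\begin{proof}
Put $\al=\al(\la)$ and $d=|\al|$. If $d=0$, then $\la$ is a core and lies in $\I$. Let $d>0$, and let $\rho$ be the core with $j(d+1)$ parts congruent to $j$ for $1\leq j\leq\ell$. It is $d$-Rouquier. The partition $\rho+p\al$ is admissible and has the same invariants $k$ and $\al$ as $\la$. By Proposition \ref{prop:normal form} we may assume that $\la=\rho+p\al$.

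Write $s_\la=\sum a_{\boldsymbol\beta}\varphi_{\boldsymbol\beta}$, with $a_{\boldsymbol\beta}\geq0$. Apply Theorem \ref{theo:K} and Lemma \ref{lemma:tableaux} (ii) with $\boldsymbol\mu=\boldsymbol\beta$. This gives $a_{\boldsymbol\beta}=0$ unless $\boldsymbol\beta=(\varnothing,\dots,\varnothing,\beta)$. By Lemma \ref{lemma:tableaux} (i), the character of the Weyl module $\Delta(\al')$ for $\mathrm{GL}_d$ is then
$$C^{-1}\sum a_{\boldsymbol\beta}C_{\boldsymbol\beta}\operatorname{ch}L(\beta).$$
The characters $\operatorname{ch}L(\beta)$ are linearly independent, and $L(\al')$ occurs exactly once in $\Delta(\al')$. So $\la$ is homogeneous if and only if $\Delta(\al')$ is simple. By Carter's criterion (see \cite{JM97} or \cite[Chapter 5]{Mathas}), $\Delta(\al')$ is simple if and only if the $p$-adic valuation of the hook lengths is constant along each row of $\al'$. This says that $\al$ is $p$-Carter.
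\end{proof}

To treat full pairs, we need to know the simple supermodules which are killed by certain restriction operators.

\begin{lemma}\label{lemma:killed}
Let $\ell\geq2$, $d\geq1$ and $N\geq2d+2$. Let $\X$ be the set of restricted partitions $\xi$ with core $\rho_N$ and weight $d$ such that
\begin{equation}\label{eq:killed}
\sE_j\varphi_\xi=0\quad(0\leq j\leq\ell-2),\qquad \sE_\ell\sE_{\ell-1}^N\varphi_\xi=0.
\end{equation}
For each $\xi\in\X$ there is a partition $\mu$ of $d$ with $m_{\bi_{\rho_N}G(\mu)}(\varphi_\xi)>0$.
\end{lemma}

\begin{proof}
In this proof, congruences are modulo $p$. Let $\xi\in\X$. A part congruent to $\ell+1$ would force the weight to exceed $N$, so there is none. The parts not congruent to $\ell$ have sum at most $pd$. The parts congruent to $\ell$ form a partition $\rho_N+p\gamma$ with $|\gamma|\leq d$. If $\gamma\neq\varnothing$, then row $h(\gamma)$ of $\xi$ exceeds the next row by more than $p$. As $\xi$ is restricted, $\gamma=\varnothing$.

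We claim that all other parts of $\xi$ are divisible by $p$. If not, let $a$ be the smallest part with $a\not\equiv0,\ell$. There are three cases.

Suppose that $a\not\equiv1,\ell+2$. The last node in the row of $a$ is $j$-removable for some $j$ with $1\leq j\leq\ell-2$, and no $j$-addable node precedes it. So $\eps_j(\xi)>0$, contrary to \eqref{eq:killed}.

Suppose that $a\equiv1$. If $a=1$, the sequence of signs for the residue $0$ begins with $-$. If $a>1$, it begins with $+$, followed by one pair $-+$ for each multiple of $p$ less than $a-1$ which occurs as a part, followed by $--$. In both cases $\eps_0(\xi)>0$, contrary to \eqref{eq:killed}.

Suppose that $a\equiv\ell+2$. Each part congruent to $\ell-1$ is one less than a part of $\rho_N$, so $\xi$ has no $(\ell-1)$-addable node. There are as many parts congruent to $\ell-1$ as to $\ell+2$, so $\xi$ has exactly $N$ nodes which are $(\ell-1)$-removable. All of them are normal. Removing them gives a partition $\xi^-$ with the part $a-1\equiv\ell+1$, in which all smaller parts are congruent to $0$ or $\ell-1$. Hence $\eps_\ell(\xi^-)>0$, again contrary to \eqref{eq:killed}.

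This proves the claim. So $|\X|$ is at most the number of partitions of $d$.

For a partition $\gamma$ of $d$, the operators in \eqref{eq:killed} kill $s_{\rho_N+p\gamma}$. Hence this vector lies in the span $V$ of the $\varphi_\xi$ with $\xi\in\X$. By Lemma \ref{lemma:tableaux} (i) and the invertibility of the Kostka matrix, the vectors $s_{\rho_N+p\gamma}$ are linearly independent, and the forms $m_{\bi_{\rho_N}G(\mu)}$ have no common zero on their span other than $0$. By the bound on $|\X|$, that span is $V$. The lemma follows.
\end{proof}

\begin{theorem}\label{theo:admissible}
An admissible partition $\la$ lies in $\I$ if and only if $\al(\la)$ is $p$-Carter. Hence Theorem \ref{theo:intro admissible} holds.
\end{theorem}

\begin{proof}
Put $k=k(\la)$ and $\al=\al(\la)$. If $k=\ell$, then (C1) gives $\la=(p-1,\dots,2,1)=\la^R$ and $\al=\varnothing$. A $p$-strict partition of $|\la|$ dominated by $\la$ has all its parts less than $p$. It is therefore strict, and so equal to $\la$. Thus $\la\in\I$ by Theorem \ref{theo:regularisation}.

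For $k<\ell$ we use induction on $k$, the case $k=0$ being Proposition \ref{prop:RoCK}. Let $0<k<\ell$, and put $d=|\al|+k$. By Proposition \ref{prop:normal form} we may assume that $\la=\la(k,\al,N)$ with $N\geq2d+2$. Put $i=\ell-k-1$.

Exactly one $i$-node can be removed from $\la$, namely the last node of the part $\ell-k$. The partition $\la^{-i}$ is admissible, with $k(\la^{-i})=k-1$ and $\al(\la^{-i})=\al$. If $\la\in\I$, then $\la^{-i}\in\I$ by Lemma \ref{lemma:closure}, and $\al$ is $p$-Carter by induction.

Conversely, let $\al$ be $p$-Carter. By induction $\la^{-i}\in\I$. Since $\sE_i^2s_\la=0$ and $\sE_is_\la$ is a multiple of $s_{\la^{-i}}$, Theorem \ref{theo:branching} (ii) shows that exactly one constituent of $s_\la$ is not killed by $\sE_i$. Suppose that there is another constituent $\varphi_\xi$, so that $\sE_i\varphi_\xi=0$.

We have $\sE_js_\la=0$ for all $j\leq\ell-2$ with $j\neq i$. Exactly $N$ nodes of residue $\ell-1$ can be removed from $\la$: one from each of the $N-1$ largest parts, and one from the part $\ell+2$. No $\ell$-node can be removed from the resulting partition. Thus $\sE_\ell\sE_{\ell-1}^Ns_\la=0$, and $\xi\in\X$. By Lemma \ref{lemma:killed}, $m_{\bi_{\rho_N}G(\mu)}(s_\la)>0$ for some $\mu$. This contradicts Lemma \ref{lemma:tableaux} (iii). So $\la\in\I$.

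The last statement follows from Lemma \ref{lemma:characters}.
\end{proof}

\section{On reducible characters, and proof of Theorem \ref{theo:main}}\label{s6}

The inequality of Lemma \ref{lemma:ladder} does not detect every inadmissible partition. We first deal with one family by a direct comparison.

\begin{lemma}\label{lemma:family}
Let $1\leq u\leq\ell$. Suppose that the parts of $\la$ are $u,u+1,\dots,p-u$ together with $q\geq1$ parts larger than $p$, all congruent to $u$ modulo $p$. Then $\la\notin\I$.
\end{lemma}

\begin{proof}
Suppose that $\la\in\I$. By Lemma \ref{lemma:closure} (i), $p+1$ is not a part. Apply $(\,\cdot\,)^{+j}$ for $j=u,u+1,\dots,\ell,\dots,u+1,u$ in turn. Each step increases the $q$ large parts by one and fixes the other parts. We obtain $\nu\in\I$, with $q$ large parts congruent to $-u$ modulo $p$. Put
$$E=\sE_u^q\,\sE_{u+1}^q\cdots\sE_\ell^q\cdots\sE_{u+1}^q\,\sE_u^q.$$
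Then $Es_\nu$ is a positive multiple of $s_\la$. The number of $(u-1)$-nodes which can be removed successively from $\la$ is $r=q+1$ if $u>1$, and $r=2q+1$ if $u=1$. Hence $\sE_{u-1}^rEs_\nu\neq0$.

Let $\mu$ be obtained from $\nu$ by decreasing the part $u$ by one and increasing the largest part by one. Both nodes involved have residue $u-1$. By Lemma \ref{lemma:closure} (iii), $\sE_{u-1}^rEs_\mu\neq0$.

When $E$ is applied to $s_\mu$, exactly $q$ nodes of the required residue are available at each step. There is one in each large part other than the largest, and one in a part less than $p$. So $Es_\mu$ is a multiple of a single $s_\tau$. The parts of $\tau$ are the positive integers among $u-1,\dots,p-u-1$, together with $q-1$ large parts congruent to $u$ and one large part congruent to $1-u$. At most $q$ nodes of residue $u-1$ can be removed from $\tau$ if $u>1$, and at most $2q$ if $u=1$. Thus $\sE_{u-1}^rEs_\mu=0$, a contradiction.
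\end{proof}

\begin{proposition}\label{prop:necessary}
If $p\geq5$, then every $\la\in\I$ is admissible.
\end{proposition}

\begin{proof}
We use the notation of \ref{void:beads}, noting that $e\geq4$. Choose an inadmissible $\la\in\I$ with $w(\la)$ minimal and, subject to this, with $|\la|$ minimal. Lemmas \ref{lemma:closure}, \ref{lemma:weight} and \ref{lemma:reflection} give two facts.
\begin{enumerate}
\item[(M1)] If $\mu\in\I$, $w(\mu)\leq w(\la)$ and $j$ is a wall of $\mu$, then $\mu^{\pm j}$ are admissible.
\item[(M2)] If $\la$ has a removable bead of colour $j$, then $\la^{-j}$ is admissible, and so $j$ is a wall of $\la$.
\end{enumerate}
A {\it run} is a maximal interval $[z,y]$ of beads. Its first bead $z$ is removable and its last bead $y$ is addable. By Lemma \ref{lemma:closure} (i), each run lies in one window. We call a run {\it symmetric} if $c(z-1)=c(y)$, or equivalently if $z$ and $y$ are mirror.

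\medskip\noindent
{\bf Step 1.} {\it Let $0\leq y<x$ with $y\in M(\la)$. Then $t(y)\geq t(x)$ in each of the following cases:
\begin{enumerate}[{\rm (a)}]
\item $x-y\leq e$;
\item there is a runner all of whose members strictly between $y$ and $x$ are beads;
\item some $\la^{+i}$ is admissible and has a bead $x^*\geq x$ which is not congruent to its largest bead.
\end{enumerate}}

Put $m=\lfloor(x-y-1)/e\rfloor$. By \eqref{eq:t}, it suffices to find $m+1$ elements of $M(\la)$ in $[y,x)$. In (a) we have $m=0$, and $y$ is such an element. In (b) take $y$ and $m$ beads on the given runner. In (c) we may assume that $m\geq1$. By (C2), $\la^{+i}$ has no gap below $x^*$ on the runner of $x^*$ or on the runner of its largest bead. So it has at least $2m$ beads strictly between $y$ and $x$. These come from $2m\geq m+1$ distinct elements of $M(\la)\cap[y,x)$.

\medskip\noindent
{\bf Step 2.} {\it Every symmetric run of $\la$ lies in the first window.}

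Let $[z,y]$ be a symmetric run with $z>e$. Then $i=c(y)$ is a wall, so $\nu=\la^{+i}$ is admissible. If the run has at least four beads, then $z+1$ and $y-1$ are mirror beads of $\nu$, contrary to (C1). Hence $y=z+1$, $z\equiv\ell$ and $i=\ell-1$.

Now $z$ and $z+2$ are beads of $\nu$. By (C2) so are $z-e$ and $z+2-e$. By (C1), $z-1-e$ and $z+1-e$ are not. Therefore $\la$ has exactly one bead in each of $\{z-1-e,z-e\}$ and $\{z+1-e,z+2-e\}$. If $z-1-e$ or $z+1-e$ were a bead of $\la$, it would be addable of colour $i$. By \eqref{eq:t} its $t$-value would be at least $t(z)$, contrary to Lemma \ref{lemma:ladder}. So the two beads are $z-e$ and $z+2-e$.

Let $\mu=\la^{+\ell}$. It has the beads $z+1-e$ and $z+2-e$, and $[z,z+1]$ is still a run. Thus $i$ is a wall of $\mu$, and $\mu^{-i}$ is admissible by (M1). But $\mu^{-i}$ has the mirror beads $z-1$ and $z+2-e$, which do not form a pair. This is a contradiction.

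\medskip\noindent
{\bf Step 3.} {\it There is no symmetric run $[z,y]$ in the first window such that either no bead lies above $y$, or $z\geq2$ and all beads above $y$ are congruent to $y+1$.}

Suppose that there is one. If no bead lies below $z$, then $\la$ is admissible. Otherwise the smallest bead $x\leq z-2$ is removable of colour $x-1$. By (M2) there is an addable element $y'$ of this colour. By Lemma \ref{lemma:ladder} and Step 1 (a), $y'\geq x$. But an addable $y'$ with $x\leq y'\leq z-2$ has colour $y'$, the bead $y$ has colour $z-1$, and the beads above $y$ have colour $z-2$. None of these colours is $x-1$.

\medskip
For the rest of the proof, let $[a,b]$ be the highest run of $\la$. Put $i=c(a-1)$ and $\nu=\la^{+i}$, and let $Y$ be the set of addable elements of colour $i$. By (M1) and (M2), $Y\neq\varnothing$ and $\nu$ is admissible.

\medskip\noindent
{\bf Step 4.} {\it We have $a=b$ and $b>e$.}

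If $a<b$, then $b-1$ is a bead of $\nu$, and the largest bead of $\nu$ is $b$ or $b+1$. By Step 1 (c) and Lemma \ref{lemma:ladder}, $Y$ has no element below $a$. So $Y=\{b\}$ and the run $[a,b]$ is symmetric. This contradicts Steps 2 and 3.

Thus $b$ is removable of colour $i$, and it is the largest bead of $\nu$. Every $y\in Y$ satisfies $y<b$ and $t(y)<t(b)$. By Step 1 (a), $b>e$.

\medskip\noindent
{\bf Step 5.} {\it No removable bead of $\la$ has colour $c(b)$.}

Let $x$ be such a bead. Since $b$ is addable, $t(x)>t(b)$. Hence $x\notin Y$, and $x$ is a bead of $\nu$. As $b>e$, condition (C1) for $\nu$ shows that $x$ is not mirror to $b$. So $x\equiv b+1$ and $x\neq1$, and $x-1$ is a gap of $\la$ on the runner of $b$. By (C2) it is not a gap of $\nu$. Therefore $x-2\in Y$. But $t(x-2)=t(x)+e-2>t(b)$ by \eqref{eq:t}, a contradiction.

\medskip\noindent
{\bf Step 6.} {\it Either some bead of $\la$ is mirror to $b$, or some bead not congruent to $b$ lies above a gap congruent to $b$.}

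Suppose not. Each $y\in Y$ satisfies $y\equiv b-1$ or $y\equiv1-b$. In the second case $y$ is not a bead, so $y=0$ and again $y\equiv b-1$. Hence $Y=\{g-1\}$, where $g$ is the lowest gap on the runner of $b$, and all beads above $g$ are congruent to $b$. If $g=1$, then $\la$ is admissible. So $g>1$, and there is a run $[z,g-1]$.

By (M2) there is an addable element $y'$ of colour $c(z-1)$. By Lemma \ref{lemma:ladder} and Step 1 (b), applied to the runner of $b$, we have $y'\geq z$. Hence $y'=g-1$ or $y'\equiv b$, and the second possibility is excluded by Step 5. So the run $[z,g-1]$ is symmetric, and it lies in the first window by Step 2. Moreover $z\geq2$, since otherwise the bead $g-1=e$ would be mirror to $b$. This contradicts Step 3.

\medskip\noindent
{\bf Step 7.} {\it Conclusion.}

If $j\notin\{i,c(b)\}$, then passing to $\la^{-j}$ does not change the runners of $b$ and $1-b$, and it moves no bead across them. The configuration of Step 6 therefore persists, and $\la^{-j}$ is not admissible. By (M2) and Step 5, all removable beads of $\la$ have colour $i$.

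It follows that each nonzero $y\in Y$ is the last bead of a symmetric run, which lies in the first window by Step 2. That window contains at most one symmetric run. If it contains one and $i=0$, the run is $[1,e]$ and $0\notin Y$. So $Y$ has a single element $y$.

Suppose that $x>y$ is a bead with $x\not\equiv b$. Then $x$ is a bead of $\nu$. The first bead $z'$ of its run satisfies $y<z'\leq x$ and is removable of colour $i$. Step 1 (c) gives $t(y)\geq t(z')$, contrary to Lemma \ref{lemma:ladder}. So all beads above $y$ are congruent to $b$.

If $y=0$, then $\la$ is admissible. Otherwise the run ending at $y$ is $[i+1,e-i]$. No bead lies below it, because such a bead would give a removable bead of colour less than $i$. Since $c(b-1)=i$, we have $b\equiv i+1$ or $b\equiv y+1$. If $b\equiv i+1$, then Lemma \ref{lemma:family} with $u=i+1$ shows that $\la\notin\I$. If $b\not\equiv i+1$, then $i\geq1$ and $b\equiv y+1$, which contradicts Step 3.
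\end{proof}

\begin{theorem}\label{theo:proof of main}
Let $p\geq5$. A strict partition $\la$ lies in $\I$ if and only if it is admissible and $\al(\la)$ is $p$-Carter. Hence Theorem \ref{theo:main} holds.
\end{theorem}

\begin{proof}
The first statement follows from Proposition \ref{prop:necessary} and Theorem \ref{theo:admissible}. The second then follows from Lemma \ref{lemma:characters}.
\end{proof}

\end{document}
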